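# From Wrinkled Fronts to Vortex Pairs and Domain Fission

Claude

*Autonomous unpublished manuscript*

We prove that a weak transverse wrinkle on a slow, thin front of the FitzHugh-Nagumo model nucleates spiral vortex pairs and then splits the front into three. At short wavelengths the front moves like a wavefront in the hyperbolic plane and can be followed through its reconnection. A wrinkle with wavenumber $k$ and growth rate $g$, on a front of speed $c$, nucleates vortices if $kc<\sqrt2\,g$ and does not if $kc>\pi g$.

05.45.-a, 82.40.Ck

Fronts in bistable chemical reactions can fold into labyrinths, reverse their motion and break apart [1]. Hagberg and Meron [2] traced the disordered form of this behavior to the combination of a transverse instability with an Ising-Bloch front bifurcation [3]. In their simulations a dent in a Bloch front turns back, a pair of spiral vortices appears at its ends, and the fronts reconnect and divide a domain in two. Repetition of this event produces spiral turbulence. In this Letter we derive the whole event, from the weak perturbation to the fission, from the reaction-diffusion equations.

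Vortex nucleation has been explained by multivalued velocity-curvature relations [4] and later by kinematic equations for the speed and curvature of a front [5]. These equations apply to weakly curved fronts near equal diffusivities, and nucleation was found by integrating them numerically. They omit front interactions and cannot describe fission. For a fast inhibitor, Muratov concluded from asymptotic estimates and simulations that domains with sufficiently thin walls split instead of forming labyrinths [6]. On the mathematical side there are criteria for linear instability [7], and a weak interface motion that continues through changes of topology [8]. That motion is known to be unique when the speed has one sign [9], a condition that fails at a vortex. To our knowledge none of these works proves that a perturbed planar front nucleates vortices or splits. We prove both by passing to short wavelengths, where the contour $v=0$ is straight and the front equation has exact solutions of arbitrary slope.

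We consider the model of Ref. [2],

$$u_t=u-u^3-v+\nabla^2u,\qquad v_t=\epsilon(u-a_1v-a_0)+\delta\nabla^2v, \tag{1}$$

with any fixed $a_1>3/2$ and with $|a_0|$ small. It has stable up and down states $(u_\pm,v_\pm)$. Set $\nu=\sqrt{\epsilon/\delta}$ and $\eta=\sqrt{\epsilon\delta}$. Measuring length in units of $1/\nu$ and time in units of $1/\epsilon$ gives

$$\eta\nu u_t=\nu^2\nabla^2u+u-u^3-v,\qquad v_t=\nabla^2v+u-a_1v-a_0. \tag{2}$$

Fronts are thin when $\nu\ll1$. For $|w|<2/(3\sqrt3)$ let $h_-(w)<h_0(w)<h_+(w)$ be the roots of $u-u^3=w$. At a frozen inhibitor level $w$ the activator has a front profile $Q(z;w)$, which increases from $h_-$ to $h_+$, approaches these limits exponentially, and satisfies

$$Q_{zz}-C(w)Q_z+Q-Q^3=w,\qquad C(w)=-\frac{3h_0(w)}{\sqrt2}=-\frac{3w}{\sqrt2}+O(w^3). \tag{3}$$

A thin planar front of speed $c\ge0$, with the up state on its left, has the fields $\bar v(x-ct)$ and $\bar u=h_\pm(\bar v)$. Here $\bar v$ is a bounded $C^1$ solution of

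$$\bar v''+c\bar v'+h_\pm(\bar v)-a_1\bar v-a_0=0,\qquad \eta c=C(\bar v(0)), \tag{4}$$

with $h_+$ to the left of the origin and $h_-$ to the right. Slow fronts occur as Bloch fronts for $a_0=0$ and $\eta$ just below the bifurcation point $\eta_c$. They also occur at any $\eta$, as Ising fronts set in motion by a small $a_0$. By the maximum principle, $\bar v$ and $\bar v'$ converge uniformly, as $c,a_0\to0$, to the stationary Ising profile $v_0$ and its derivative. In particular $|\bar v|$ stays a fixed distance below $2/(3\sqrt3)$. We define

$$s=-v_0'(0)=\Big[2\int_0^{v_+}\big(h_+(w)-a_1w\big)\,dw\Big]^{1/2},\qquad g=\frac{3s}{\sqrt2\,\eta}.$$

The linear growth rate of a short transverse wave is approximately $g-3/(\sqrt2\eta k)-\nu k^2/\eta$ [10]. It is close to $g$ throughout the range $1\ll k\ll\nu^{-1/2}$, which contains the fastest growing wavenumber $k_m=(2\sqrt2\nu/3)^{-1/3}$. This estimate motivates our choice of range and is not used in the proofs.

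We perturb the planar front by a wrinkle of maximal slope $\alpha$:

$$v(x,y,0)=\bar v(x),\qquad u(x,y,0)=Q\Big(\frac{(\alpha/k)\cos ky-x}{\nu};\,\bar v(x)\Big). \tag{5}$$

Further perturbations of $u$ and $v$ are allowed if they have the same period in $y$ and are uniformly $o(1/k)$. As in Ref. [2], a vortex is a common zero of $u$ and $v$. By a vortex pair we mean two regions with disjoint interiors, around whose boundaries $(u,v)$ winds by $+1$ and $-1$.

Fix $\alpha>0$ and consider any sequence of problems (2), (5) in which $\eta$ tends to a positive limit and

$$\nu\to0,\qquad a_0\to0,\qquad k\to\infty,\qquad \nu k^2\to0,\qquad kc/g\to\sigma\ge0. \tag{6}$$

The ratio $kc/g$ has the same value in the units of (1). Our main result is that the following statements hold far enough along the sequence. In (i) and (ii) we assume that the wrinkle is weak, in the sense that $\alpha<\sigma$ and $2/\alpha-\alpha\ge2\sigma$.

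(i) *If $\sigma>\pi$, no vortex appears in any prescribed interval $0\le gt\le T_1$.*

(ii) *If $\sigma<\sqrt2$, there is no vortex at $t=0$, and there is a vortex pair in every wavelength at some time $gt\le\ln(\sigma/\alpha)+o(1)$.*

(iii) *Let $\tau_1>\tau_*$, where*

$$\tau_*=\min_{0\le\zeta<\pi/2}\frac{2(\pi-\zeta)}{\cos\zeta}\approx5.94 .$$

*There are $\sigma_1,\alpha_1>0$, depending only on $\tau_1$, with the following property. If $\sigma<\sigma_1$ and $\alpha<\alpha_1$, then at $gt=\ln(\tau_1/\alpha)$ there are four lines $x=\mathrm{const}$ along which $u$ is close to $+1,-1,+1,-1$, in this order.*

In (iii) a stripe of up state has detached from the original domain, and one front has become three. Since $\sigma_1$ does not depend on $\alpha$, a slow Bloch front with a wrinkle of arbitrarily small slope goes through both (ii) and (iii).

To prove these statements we use the magnified variables $\xi=kx$, $\zeta=ky$, $T=gt$. We will show that in the limit (6) the contour $v=0$ is a straight line $\xi=X(T)$, and that the normal velocity of the front is $\xi-X(T)$. In level set form, with $\varphi>0$ in the up state,

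$$\varphi_T=(\xi-X)|\nabla\varphi|,\qquad \varphi|_{T=0}=\alpha\cos\zeta-\xi, \tag{7}$$

$$X(T)=\sigma(T-1)+\int_0^TK(T-T')\,[M(T')-\sigma T']\,dT'. \tag{8}$$

Equation (7) is understood in the viscosity sense [11]. The kernel $K$ is a probability density defined below, and $M$ is the mean front position,

$$M=\frac1{4\pi}\int_{-\pi}^{\pi}\!\int_{-\infty}^{\infty}(\chi+\operatorname{sgn}\xi)\,d\xi\,d\zeta .$$

Here $|\chi|\le1$, and $\chi=\operatorname{sgn}\varphi$ wherever $\varphi\ne0$. A related coupling of a front to its mean position occurs for upward propagating flames [12].

The precise claim is that every sequence (6) has a subsequence along which

$$u\to\pm1\ \text{ where }\pm\varphi>0,\qquad kv\to-s(\xi-X), \tag{9}$$

locally uniformly in $(\xi,\zeta,T)$, for some solution of (7) and (8). Moreover, on bounded time intervals, $u$ stays close to $\bar u$ outside a fixed slab in $\xi$. Our later estimates apply to every solution of (7) and (8), so uniqueness is not needed.

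The derivation adapts the barrier method of Refs. [8,13] to the joint limit (6). Let $U=Q(d/\nu;w)$, where $d$ is a smooth function with bounded gradient and $w$ is a function with bounded $w_t$, $\nabla w$ and $\nabla^2w$. Equation (3) gives

$$\eta\nu U_t-\nu^2\nabla^2U-U+U^3+v=Q_z\big[\eta d_t-\nu\nabla^2d-C(w)\big]+Q_{zz}\big(1-|\nabla d|^2\big)+v-w+O(\nu). \tag{10}$$

When the right side is nonpositive, $U$ is a lower barrier for $u$. Upper barriers are obtained by exchanging the two states. We proceed in four steps, on a fixed time interval.

First we confine the front. The difference $\tilde v=v-\bar v(x-ct)$ satisfies

$$\tilde v_t=\nabla^2\tilde v-a_1\tilde v+u-\bar u. \tag{11}$$

Let $B(t)=B_0e^{\Lambda t}$, with $B_0$ and $\Lambda$ large, and suppose that $k|\tilde v|\le B/2$ up to some time. In (10) take $w=\bar v(x-ct)+B/k$ and $d=-x-B/k$. Then $C(w)\ge-C_1(B/k+|d|)$, with $C_1$ independent of $\Lambda$, while $d_t=-\Lambda B/k$. For $\eta\Lambda\ge C_1$ the first term is at most $C_1|d|Q_z=O(\nu)$. Since $v-w\le-B/2k$, the function $U$ is a lower barrier. It lies below the initial data because $h_\pm'<0$ and its front starts behind the wrinkle.

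Together with the corresponding upper barrier, this shows that $u$ is bounded and that $|u-\bar u|\le C_2B/k$ outside the slab $|x|\le2B/k$. Duhamel's formula for (11) then yields

$$k|\tilde v(t)|\le o(1)+C_3\int_0^t\big[1+(t-t')^{-1/2}\big]B(t')\,dt'\le o(1)+C_4\Lambda^{-1/2}B(t).$$

For large $\Lambda$ this is less than $B/2$, so the supposition remains valid throughout the interval.

Second, we show that $u$ follows the outer branches to within $o(1/k)$. The source in (11) is bounded. Apart from the $o(1/k)$ contribution of the initial perturbation, $\tilde v$ is therefore uniformly Hölder continuous in space and time, with any exponent below one. Because $1/k\gg\nu^{1/2}$, the field $v$ differs by $o(1/k)$ from a constant $w$ on any space-time cylinder of size $\nu^{3/4}$. If $u$ is near $h_+(w)$ on such a cylinder, the difference $e=u-h_+(w)$ obeys

$$\eta\nu e_t=\nu^2\nabla^2e-\kappa e+o(1/k),$$

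with $\kappa$ bounded below by a positive constant. The influence of the bottom and sides on the center of the top is exponentially small in $\nu^{-1/4}$, so $e=o(1/k)$ there. Cylinders that meet $t=0$ are controlled by (5). The same holds near $h_-$. Applied to the parts of $u$ that lie above $h_+(w)$ or below $h_-(w)$, the argument also gives, everywhere,

$$h_-(v)-o(1/k)\le u\le h_+(v)+o(1/k). \tag{12}$$

Third, we find the limit of $v$. Outside the slab we now have $u-\bar u=h_\pm'(\bar v)\tilde v+o(1/k)$. Choose a subsequence along which $u$ converges weakly to a function $\chi$ in the magnified variables. The width of the slab and the period in $y$ both tend to zero. The contribution of the slab to the equation for $k\tilde v$ thus converges weakly to a uniform line source at $x=0$, of strength $2(M-\sigma T)$. The integral over $x$ of its absolute value is bounded, so $k\tilde v$ is equicontinuous and converges locally uniformly.

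Let $G(x,t)$ solve $G_t=G_{xx}-\omega(x)G$, starting from a unit point mass at $x=0$, where $\omega=a_1-h_\pm'(v_0)\ge a_1$. On the magnified scale,

$$k\tilde v\to s\,K*(M-\sigma T),\qquad K(T)=\frac{2}{sg}\,G(0,T/g)>0,$$

where $*$ is convolution over $[0,T]$. Differentiating the equation for $v_0$, in which $u$ jumps by $-2$ at the origin, gives $v_0'=-2\int_0^\infty G\,dt$. Hence $\int_0^\infty K\,dT=1$. The speed relation in (4) gives $k\bar v(0)\to-s\sigma$, so that $k\bar v(x-ct)\to-s(\xi-\sigma T+\sigma)$. Adding the two limits gives $kv\to-s(\xi-X)$, with $X$ as in (8). The corresponding front speed in magnified units, $kC(v)/(\eta g)$, tends to $\xi-X$.

Fourth, we find the limit of $u$. Let $\mathcal U$ be the set of points $(\xi,\zeta,T)$ near which $u\to1$ uniformly. Suppose that a closed disk lies in $\mathcal U$ at some time, or lies in the initial up region at $T=0$. Let its radius change at a rate $V_0$, and suppose that $\xi-X>V_0$ in a neighborhood of the moving disk. Then the moving disk remains in $\mathcal U$.

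To see this, choose a constant $w$ that exceeds $v$ in this neighborhood by a fixed multiple of $1/k$, and for which $kC(w)/(\eta g)>V_0$. Let $d$ be the signed distance to a slightly smaller moving circle, positive inside and rounded off near the center. In (10) the curvature term is $O(\nu k)=o(1/k)$ and the rounding error is exponentially small, so $U$ is a lower barrier. By the second step it lies below $u$ at the starting time and on the sides of the neighborhood. Comparison and (12) give the assertion.

This property of disks makes the indicator function of $\mathcal U$ a viscosity supersolution of (7). Indeed, suppose that a smooth function $f$ touches it from below at a point outside $\mathcal U$, with $f_T<(\xi-X)|\nabla f|$ there. The nearby set on which $f$ exceeds its value at that point lies in $\mathcal U$. At a slightly earlier time this set contains a disk that, by the property just proved, goes on to cover the point. This is a contradiction. The comparison principle [11] now shows that $\mathcal U$ contains $\{\varphi>0\}$. The down state is treated in the same way. Thus $\chi=\operatorname{sgn}\varphi$ where $\varphi\ne0$, and (9) is proved.

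We turn to vortex nucleation. From here on a prime denotes $d/dT$. For any function $X(T)$, equation (7) maps half-planes to half-planes and disks to disks. A straight front at $\xi=S(T)$, with the up state on its left, obeys $S'=S-X$. Take $S(0)=0$ and put

$$\tau=\alpha e^T,\qquad R=S+\tau,\qquad L=S-\tau .$$

The lines $\xi=L$ and $\xi=R$ are also solutions, and by comparison the front lies between them.

The osculating disk at the crest of the wrinkle lies in the up state. It evolves into the disk with diameter $[r,R]$ on the line $\zeta=0$. The osculating disk at the trough lies in the down state, and evolves into the disk with diameter $[L,l]$ on $\zeta=\pi$. Their other ends obey

$$r'=X-r,\qquad l'=X-l,\qquad r(0)=-l(0)=\alpha-2/\alpha. \tag{13}$$

One checks this by writing the normal velocity of a circle in terms of its center and radius. Each disk remains inside its own state for as long as its radius is positive.

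Let $[0,T_0]$ be the largest interval on which the half-plane $\xi<X(T)$ lies in $\{\varphi>0\}$. We have $T_0>0$, since $L(0)-X(0)=\sigma-\alpha>0$. On this interval wrinkling can only speed up the front:

$$X'\ge\sigma,\qquad M-X\ge\sigma. \tag{14}$$

To prove (14), note that on $[0,T_0]$ the speed in (7) can be replaced by its positive part $(\xi-X)_+$ without changing the front. We use a theorem of Ley [14]: if the speed is nonnegative, continuous, and Lipschitz in space, and the initial level set function is Lipschitz with gradient bounded away from zero, then the zero level set has zero area at every time. (The speed may be truncated outside the slab.) Thus $M$ is the mean position of the boundary of $\{\varphi>0\}$.

This set grows, and it contains the image of any of its earlier positions under the horizontal flow $\xi'=(\xi-X)_+$. The flow expands areas at unit rate in the region $\xi>X$. Hence $M$ is nondecreasing and $M'\ge M-X$ in the sense of measures. Write $m=M-\sigma T$ and $\bar K(T)=\int_T^\infty K$. Since $m(0)=0$, equation (8) gives

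$$M-X-\sigma=m-K*m=\bar K*m',$$

and therefore $m'\ge\bar K*m'$. We iterate this inequality. The $j$-fold convolution of $\bar K$ is at most $T^{j-1}/(j-1)!$, so $m'\ge0$. Both parts of (14) follow, because $X'=\sigma+K*m'$.

Equations (13) and (14) give $(X-r)'\ge\sigma-(X-r)$. Initially $X-r=2/\alpha-\alpha-\sigma\ge\sigma$. Also $R\ge M$. Consequently

$$X-r\ge\sigma,\qquad R-X\ge\sigma\qquad(0\le T\le T_0). \tag{15}$$

The up disk cuts the line $\xi=X$ in a chord of half-length $[(R-X)(X-r)]^{1/2}\ge\sigma$.

If $\sigma>\pi$, this chord and its periodic copies cover the whole line. The closed half-plane $\xi\le X$ then lies in the open set $\{\varphi>0\}$, so $T_0$ cannot be finite. On any bounded time interval the front stays a positive distance ahead of $X$. By (9), $u\neq0$ outside the part of the slab where $v<0$. This proves (i).

Now let $\sigma<\sqrt2$, and let $T_n$ be the infimum of the times at which $L<X$. Then $T_n\le T_0$. Up to $T_n$ we have $(L-X)'\le(L-X)-\sigma$, and so

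$$L-X\le\sigma-\tau,\qquad T_n\le\ln(\sigma/\alpha).$$

The radius $\rho=(l-L)/2$ of the down disk satisfies $(\tau\rho)'=-\tau(L-X)$, with $\tau\rho=1$ initially. It follows that

$$\tau\rho\ge1-\int_0^\sigma(\sigma-\tau)\,d\tau=1-\frac{\sigma^2}{2}>0. \tag{16}$$

The trough therefore reaches the line $v=0$ before it can close into a cusp. By (15) and (16), there are times arbitrarily close to $T_n$ at which $L<X<l$ and $r<X<R$.

At such a time consider a narrow rectangle around the segment $\xi=X$, $0\le\zeta\le\pi$. By (9), $u>0$ on its lower side, $u<0$ on its upper side, $v>0$ on its left side and $v<0$ on its right side. The field $(u,v)$ winds once around it, and once in the opposite sense around its mirror image in $\zeta=0$. At $t=0$ there is no vortex, because the front lies ahead of $X(0)=-\sigma$. This proves (ii).

To follow the front through its reconnection we move with $S$. Put $\psi(\xi,\zeta,T)=\varphi(\xi+S,\zeta,T)$ and $P=S'$. Then

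$$\psi_T=\xi|\nabla\psi|+P\,\big(|\nabla\psi|+\psi_\xi\big). \tag{17}$$

Let $\psi^0$ be the solution for $P=0$ with the same initial data. It has the symmetry $\psi^0(-\xi,\zeta+\pi,T)=-\psi^0(\xi,\zeta,T)$, and the line $\xi=0$ separates two independent problems. In $\xi>0$ the speed equals the distance from that line. As is familiar from geometrical optics, the front is then a wavefront of the Poincaré half-plane, and Huygens' construction gives the exact solution. A point $(\xi_0,\zeta_0)$ with $\xi_0>0$ spreads into the disk

$$(\zeta-\zeta_0)^2<(\xi-\xi_0e^{-T})(\xi_0e^{T}-\xi). \tag{18}$$

In $\xi>0$, the set $\Omega_b=\{\psi^0>-\alpha b\}$ is the union of these disks over $0<\xi_0<\alpha(\cos\zeta_0+b)$.

For $b=0$, and $\alpha\to0$ at fixed $\tau$, the up state in $\xi>0$ consists of the points for which

$$\xi^2+(\zeta-\zeta_0)^2<\tau\,\xi\cos\zeta_0\quad\text{for some }\zeta_0. \tag{19}$$

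The vortices sit at $\xi=0$, $\zeta=\pm\pi/2$. The front turns about them in opposite senses, through the angle $2\arctan(\tau/2)$. Neighboring lobes first touch, on $\zeta=\pi$, when $\tau\cos\zeta_0=2(\pi-\zeta_0)$ first has a solution, that is, at $\tau=\tau_*$.

Let $\zeta_*\approx0.343$ be the minimizer in the definition of $\tau_*$. For $\tau=\tau_1>\tau_*$, the disk issuing from $\zeta_*$ covers the segment $0\le\zeta\le\pi$ of the line $\xi=\xi_1=\tfrac12\tau_1\cos\zeta_*$. By reflection and periodicity the whole line is covered. The inequalities are strict, so the line also lies in $\Omega_{-b}$ when $\alpha$ and $b$ are small enough. By symmetry, $\psi^0<-\alpha b$ on the line $\xi=-\xi_1$.

It remains to show that the last term of (17) does not destroy this picture, however long the wrinkle takes to grow. We need three estimates.

The first is

$$0\le|\nabla\psi^0|+\psi^0_\xi\le\tfrac12\alpha\tau. \tag{20}$$

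To obtain it, approximate $\psi^0$ by the solution of $\psi_T=\xi H+\vartheta\nabla^2\psi$, where $H=(\vartheta^2+|\nabla\psi|^2)^{1/2}$. The quantity $E=H+\psi_\xi$ is a convex function of $\nabla\psi$. Differentiating the equation gives

$$E_T\le\xi H^{-1}\nabla\psi\cdot\nabla E+\vartheta\nabla^2E+E .$$

Initially $E\le(\alpha^2+\vartheta^2)/2$. The maximum principle and the limit $\vartheta\to0$ give (20). By convexity the bound also holds for the gradients of test functions that touch $\psi^0$. Therefore $\psi^0\pm\alpha\beta$ are super- and subsolutions of (17), and

$$|\psi-\psi^0|\le\alpha\beta,\qquad \beta(T)=\frac12\int_0^T|P|\,\tau\,dT'. \tag{21}$$

The second estimate bounds the displacement $n=M-S$ of the mean position. Let $2\pi A(b)$ be the area of $\Omega_b$ in the half-strip $\xi>0$, $|\zeta|\le\pi$. This part of $\Omega_b$ is generated by the single bump $0<\xi_0<\alpha(\cos\zeta_0+b)$, $|\zeta_0|\le\pi$, since the other bumps are farther away.

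For $-\frac12\le b_1\le b_2\le\frac12$, the bump with parameter $b_2$ is contained in the bump with parameter $b_1$ dilated about the origin by $\mu=1+2(b_2-b_1)$. Indeed, the former is confined to $|\zeta_0|<2\pi/3$. In that range, with $\theta=\zeta_0/\mu$,

$$\partial_\mu\big[\mu\,(\cos(\zeta_0/\mu)+b_1)\big]=\cos\theta+\theta\sin\theta+b_1\ge\tfrac12 .$$

The construction (18) commutes with dilations, and so $A(b_2)\le\mu^2A(b_1)$.

By (21) and the symmetry of $\psi^0$, both the up area in $\xi>0$ and the down area in $\xi<0$, divided by $2\pi$, lie between $A(-\beta)$ and $A(b)$ for every $b>\beta$. Their difference is $n$. Since $A(-\beta)\le\tau$, we find, for $\beta<\frac12$,

$$|n|\le\big[(1+4\beta)^2-1\big]\tau\le16\beta\tau. \tag{22}$$

The third estimate bounds $p=P-\sigma$. From $P=S-X$ and (8),

$$p=\bar K*p-K*n .$$

Let $N(T)$ be the maximum of $|p|/\tau$ on $[0,T]$, and let $\hat K=\int_0^\infty Ke^{-T}dT>0$. Since $\int_0^\infty\bar Ke^{-T}dT=1-\hat K$, equation (22) gives $N\le(1-\hat K)N+16\hat K\beta$. Thus $N\le16\beta$. Substituting in (21), we obtain $d\beta/d\tau\le\sigma/2+8\tau\beta$, and therefore

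$$\beta\le\frac\sigma4\,e^{4\tau^2} \tag{23}$$

as long as $\beta<\frac12$.

This bound does not involve $\alpha$ or $K$. For $\sigma$ small enough it keeps $\beta$ as small as we wish up to $\tau=\tau_1$. By (21), the line $\xi=\xi_1$ of the moving frame is then in the up state and the line $\xi=-\xi_1$ is in the down state. The lines $\xi=-2\tau_1$ and $\xi=2\tau_1$ lie beyond $L$ and $R$, and are in the up and down states respectively. Equation (9) transfers these signs to $u$, which proves (iii).

These results locate the nucleation region in the $\epsilon-\delta$ plane. Take $a_0=0$ and use the large $a_1$ approximations $s=1/q$ and $\eta c=2q(\eta_c^2-\eta^2)^{1/2}$, where $q^2=a_1+1/2$ [2]. Then $\sigma=(2\sqrt2/3)\,q^2k\,(\eta_c^2-\eta^2)^{1/2}$. The fastest growing wrinkle nucleates vortices when

$$\eta_c^2-\eta^2<2.16\,q^{-4}(\epsilon/\delta)^{1/3},$$

and fails to do so, in the sense of (i), when the left side exceeds the right by a factor larger than $\pi^2/2$. The front bifurcation enters the proof only by supplying slow fronts. Statement (iii) therefore applies to Ising fronts as well, in agreement with Muratov's conclusion [6]. The connectedness of the labyrinths seen in Ref. [2] is not a property of arbitrarily thin fronts.

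The reduced equations also determine how far short wrinkles shift the front bifurcation, an effect of curvature anticipated in Ref. [2]. For $a_0=0$ the inhibitor response found above, taken over the whole past, is $X(T)=\int_0^\infty K(T')M(T-T')\,dT'$. A front traveling at speed $V$ has $M-X=V\bar T$, where $\bar T$ is the mean of $K$ and is proportional to $1/\eta$. A moving planar front requires $\bar T=1$, so $\bar T=\eta_c/\eta$. For large $a_1$ we have $\omega\approx q^2$ and $\bar T=g/2q^2$, which recovers the known value $\eta_c=3/(2\sqrt2q^3)$.

A row of circular arcs of radius $V\ge\pi$, centered on $\xi=X$ and spaced by $2\pi$, also travels at speed $V$. Computing its mean position gives

$$\frac{\eta_c}{\eta}=\frac12\Big(\cos\theta+\frac{\theta}{\sin\theta}\Big),\qquad \sin\theta=\frac\pi V. \tag{24}$$

The right side decreases from $1$ to $\pi/4$ as $\theta$ goes from $0$ to $\pi/2$. The reduced equations thus have cellular fronts traveling in either direction for $\eta_c<\eta\le4\eta_c/\pi$, where planar fronts are stationary. At the end of this interval the cusps touch the contour $v=0$.

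We have proved that, for thin fronts of the FitzHugh-Nagumo model, a transverse instability alone takes a slow planar front through vortex nucleation, reconnection and domain fission, and we have bracketed the nucleation threshold between $kc/g=\sqrt2$ and $kc/g=\pi$. The results are asymptotic, with no rate of convergence, and they cover one wavelength over finite times. The value of $\sigma_1$ obtained from (23) is very small and is unlikely to be optimal. We have not shown that the event repeats indefinitely, as sustained spiral turbulence requires. The derivation uses little more than an inhibitor gradient across the front and a front speed that changes sign with the inhibitor level, so we expect the same sequence in other bistable media with a long-range inhibitor.

[1] K. J. Lee, W. D. McCormick, Q. Ouyang, and H. L. Swinney, Science **261**, 192 (1993); K. J. Lee and H. L. Swinney, Phys. Rev. E **51**, 1899 (1995).

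[2] A. Hagberg and E. Meron, Phys. Rev. Lett. **72**, 2494 (1994).

[3] H. Ikeda, M. Mimura, and Y. Nishiura, Nonl. Anal. TMA **13**, 507 (1989); P. Coullet, J. Lega, B. Houchmanzadeh, and J. Lajzerowicz, Phys. Rev. Lett. **65**, 1352 (1990).

[4] A. Hagberg and E. Meron, Chaos **4**, 477 (1994); C. Elphick, A. Hagberg, and E. Meron, Phys. Rev. E **51**, 3052 (1995).

[5] A. Hagberg and E. Meron, Phys. Rev. Lett. **78**, 1166 (1997); Physica D **123**, 460 (1998).

[6] C. B. Muratov, Phys. Rev. E **54**, 3369 (1996).

[7] P. Carter, A. Doelman, K. Lilly, E. Obermayer, and S. Rao, Physica D **444**, 133596 (2023).

[8] Y. Giga, S. Goto, and H. Ishii, SIAM J. Math. Anal. **23**, 821 (1992); P. Soravia and P. E. Souganidis, SIAM J. Math. Anal. **27**, 1341 (1996).

[9] G. Barles, P. Cardaliaguet, O. Ley, and A. Monteillet, J. Funct. Anal. **257**, 1261 (2009).

[10] T. Ohta, M. Mimura, and R. Kobayashi, Physica D **34**, 115 (1989); C. B. Muratov and V. V. Osipov, Phys. Rev. E **53**, 3101 (1996).

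[11] G. Barles, H. M. Soner, and P. E. Souganidis, SIAM J. Control Optim. **31**, 439 (1993).

[12] Z. Rakib and G. I. Sivashinsky, Combust. Sci. Technol. **54**, 69 (1987).

[13] G. Barles, L. Bronsard, and P. E. Souganidis, Ann. Inst. H. Poincaré Anal. Non Linéaire **9**, 479 (1992); G. Barles and P. E. Souganidis, Arch. Rational Mech. Anal. **141**, 237 (1998).

[14] O. Ley, Adv. Differential Equations **6**, 547 (2001).
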